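\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr}\,}
\def\bJ{{\bf J}}

\title{Equilibrium of a Rotating Large $N$ Gauge Theory\\ at Finite $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the equilibrium state of the one dimensional $SU(N)$ gauge theory with $D$ adjoint scalars (bosonic BFSS model) depends on its angular momenta. The results follow from inequalities that are uniform in $N$. They hold for every $D\ge2$ and at every temperature, including $T=0$. A total angular momentum $J=jN^2$ raises the free energy by $\frac32[(D-1)j]^{2/3}\lambda^{1/3}N^{5/3}+O(N^{3/2}\log N)$, and the size of the state is dominated by a single distant eigenvalue. The planar free energy and its phase transitions are therefore independent of $j$. The grand canonical partition function diverges for every non-zero real chemical potential. The rotating phases found in the $1/D$ expansion are thus not the equilibrium states, and can at most be metastable.
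\end{abstract}

\section{Introduction and summary}

Large $N$ gauge theories with $R$-charges describe rotating D-branes. They are hard to analyze, because a chemical potential gives the massless scalars a negative mass term and makes the Euclidean action complex. The simplest example is
\begin{align}
S=\int_0^\beta dt\,\Tr\Big(\frac12\sum_{a=1}^D(D_0Y^a)^2-\frac{g^2}{4}\sum_{a,b}[Y^a,Y^b]^2\Big),
\label{action}
\end{align}
with $SU(N)$ adjoint scalars $Y^a$. Its charges are the integer angular momenta $\bJ=(J_1,\dots,J_{\lfloor D/2\rfloor})$ in orthogonal planes, with chemical potentials $\mu_p$.

Morita \cite{Morita} studied this model with the $1/D$ expansion of \cite{MMM}. He found a saddle point with a dynamical mass, and three phases whose transition temperatures decrease with $\mu$. The expansion fails at very low $T$ and at very high $\mu$. He left open whether the model is bounded below and whether more stable phases, such as a ring, exist. Azuma, Morita and Yoshida \cite{AMY} later treated $D=9$ and $16$ by the complex Langevin method and a minimum sensitivity approximation. They also found a decreasing transition temperature, and an unresolved region at large $\mu$.

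Emission of an eigenvalue is known to compete with such rotating states. Yamada and Yaffe \cite{YY} identified it as the decay channel of weakly coupled ${\cal N}=4$ SYM at high density, and probe branes show it at strong coupling \cite{Yamada,HHJ}. Black holes dressed by a few branes were proposed as the end point in \cite{DDBH}. Recently Liu and Santos \cite{LS} simulated the classical limit of the BFSS model and saw a single brane separate with most of the angular momentum. These works use perturbation theory, probe approximations or numerics. They do not bound the free energy of all competing states of the interacting quantum theory.

In this article we obtain such a bound for (\ref{action}) and show that it is attained. We use units $\lambda=g^2N=1$. Let $F(T)$ be the free energy at $\mu_p=0$, and $F(T,\bJ)$ the free energy of the sector with charges $\bJ\neq0$. Define
\begin{align}
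J=\sum_p|J_p|,\qquad \sigma=(D-1)\sqrt{N-1},\qquad
r_J=\Big(\frac{J^2}{\sigma}\Big)^{1/3},\qquad E_J=\frac32(\sigma J)^{2/3}.
\end{align}
Here $E_J$ is the minimum of $J^2/2r^2+\sigma r$, reached at $r=r_J$. It is the energy of one eigenvalue orbiting in the zero-point potential of its off-diagonal modes. Let $\rho^2$ be the trace of the matrix $\sum_a(Y^a)^2$, and $\rho_1^2$ its largest eigenvalue.

\paragraph{Main result}
{\it For every $D\ge2$ and $T_0>0$ there is a constant $C$ such that, for all $N\ge3$, $0\le T\le T_0$ and $\bJ\ne0$,
\begin{align}
\big|F(T,\bJ)-F(T)-E_J\big|&\le C\epsilon,\qquad
\epsilon\equiv N^{3/2}\log N+\frac{E_J}{\sqrt N},\label{main1}\\
\Big\langle\min\Big\{1,\Big(\frac{\rho}{r_J}-1\Big)^2+\frac{\rho-\rho_1}{r_J}\Big\}\Big\rangle_{T,\bJ}&\le C\frac{\epsilon}{E_J}.\label{main2}
\end{align}
The average is taken in the Gibbs state of the sector $\bJ$.}

\medskip
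The ratio $\epsilon/E_J$ vanishes at large $N$ whenever $J\gg N^{7/4}(\log N)^{3/2}$. This includes the planar scaling $J=jN^2$, where
\begin{align}
F(T,\bJ)=F(T)+\frac32\big[(D-1)j\big]^{2/3}N^{5/3}+O(N^{3/2}\log N).
\label{planar}
\end{align}
Thus rotation does not change the free energy at order $N^2$, and it does not move the equilibrium phase transitions. By (\ref{main2}), one eigenvalue lies at radius $r_J$, while all the others together have size $o(r_J)$. Since $E_J$ grows more slowly than $J$, the model is unbounded below at any non-zero chemical potential.

The formula for $E_J$ is easy to guess from a probe calculation. The difficulty is that $E_J$ is much smaller than $N^2$, the order of $F(T)$, which is not known at finite $D$. We therefore compare the $SU(N)$ theory with the $SU(N-k)$ theories without solving either. Comparing ranks is familiar from the matrix renormalization group \cite{BZ}. Here it leads to inequalities, because the action is quadratic in each $Y^a$ separately.

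Section \ref{sec model} sets up the model and some elementary bounds. Section \ref{sec rank} compares theories of different rank. Section \ref{sec large} derives the free energy cost of large eigenvalues. Section \ref{sec phase} completes the proof and compares the result with the $1/D$ expansion, and section \ref{sec concl} discusses what remains open. Two technical steps are in the appendices.

\section{One-dimensional gauge theory with angular momenta}
\label{sec model}

\subsection{Hamiltonian and conventions}

The Hamiltonian of (\ref{action}) is
\begin{align}
H=K+V,\qquad K=-\frac12\nabla^2,\qquad V=\frac{g^2}{2}\sum_{a<b}\big\|[Y^a,Y^b]\big\|^2 .
\end{align}
Here $\|\cdot\|$ is the Hilbert--Schmidt norm, which also defines $\nabla$, and $\rho=\|Y\|$. Physical states are $SU(N)$ singlets. We write $F[A]=-T\log\Tr e^{-\beta A}$ for the trace over singlets, and $F_\bJ[A]$ if the charges are also fixed. The $SU(n)$ theory with the same $g=N^{-1/2}$ has Hamiltonian $H_n$ and free energy $F_n$, so that $F(T)=F_N$.

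We put $L=\log N$. Constants $C$ depend only on $D$ and $T_0$ and may change from line to line. We take $T>0$. Since the constants are uniform in $T$, the case $T=0$ follows as a limit. Rescaling $Y$ maps $H_n$ to $(n/N)^{1/3}$ times the Hamiltonian at unit 't Hooft coupling. Hence every estimate for $H_N$ also holds for $H_n$ with $N/2\le n\le N$, up to the constants.

We use the following standard facts \cite{SimonBook,CFKS}.
\begin{itemize}
\item[(a)] $F[A]$ is the minimum of $\Tr\Gamma A-TS(\Gamma)$ over density matrices $\Gamma$, where $S$ is the entropy. So $F[A]$ is increasing and concave in $A$. If an isometry ${\cal V}$ between two Hilbert spaces obeys ${\cal V}^\dagger A'{\cal V}\le A$ as quadratic forms, the free energy of $A'$ is at most that of $A$.
\item[(b)] (IMS formula) If real Lipschitz functions obey $\int dv\,\chi_v^2=1$, then $\int dv\,\chi_vK\chi_v=K+\frac12\int dv\,|\nabla\chi_v|^2$.
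\item[(c)] The heat kernel of a Schr\"odinger operator is non-negative, by the Feynman--Kac formula. It bounds the modulus of the kernel with any real, locally square integrable vector potential added (diamagnetic inequality).
\item[(d)] (Golden--Thompson) The partition function of a Schr\"odinger operator on $\mathbb{R}^d$ is at most the classical one.
\end{itemize}
Using $|q|\ge\sum_i|q_i|/\sqrt d$ in (d) gives
\begin{align}
\Tr e^{-\beta(\alpha K+\alpha'|q|)}\le(2\pi\beta\alpha)^{-d/2}\Big(\frac{2\sqrt d}{\beta\alpha'}\Big)^d\le N^{Cd}
\quad\text{if}\quad \alpha,\alpha'\ge\frac1{8N},\quad d\le DN^2 .
\label{GT}
\end{align}

\subsection{Lifting of the flat directions}
\label{sec flat}

We first recall the argument of L\"uscher and Simon \cite{Luscher,Simon}. Write $K/2+V$ as the sum over ordered pairs $a\ne b$ of $K_b/(2D-2)+\frac{g^2}4\|[Y^a,Y^b]\|^2$, where $K_b$ is the kinetic term of $Y^b$. For fixed $Y^a$ with eigenvalues $y_i$, this is a set of oscillators with zero-point energy $g\sum_{i<j}|y_i-y_j|/(2\sqrt{D-1})$. Tracelessness gives $\sum_{i<j}|y_i-y_j|\ge\frac N2\sum_i|y_i|$. Hence
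\begin{align}
H\ge\frac K2+\frac{\sqrt N}{4}\sum_a\Tr|Y^a|\ge\frac K2+\frac{\sqrt N}4\rho .
\label{crude}
\end{align}
A Gaussian trial state of unit frequency, and (\ref{GT}) with (\ref{crude}), give respectively
\begin{align}
F[H]\le CN^2,\qquad F[H/2]\ge-CN^2L .
\label{apriori}
\end{align}
By concavity,
\begin{align}
F[(1-1/N)H]\ge(1-2/N)F[H]+(2/N)F[H/2]\ge F_N-CNL .
\label{borrow}
\end{align}

We will also need to put the theory in a ball. For $\Lambda\ge1$, let $F_N^<$ and $F_N^>$ be the free energies in the regions $\rho<\Lambda$ and $\rho>\Lambda/2$, with Dirichlet conditions. Facts (a) and (b), with two radial cutoff functions, give $e^{-\beta F_N}\le e^{\beta C'}(e^{-\beta F_N^<}+e^{-\beta F_N^>})$ for a numerical constant $C'$. With $C_0=C'+T_0\log2$, it follows that
\begin{align}
F_N^>\ge F_N+C_0\quad\Longrightarrow\quad F_N^<\le F_N+C_0 .
\label{ball}
\end{align}
By (\ref{crude}), $F_N^>\ge F[H/2]+\sqrt N\Lambda/16$. So the hypothesis holds for $\Lambda\ge AN^2$, with $A$ a large constant. Section \ref{sec large} will reduce this radius.

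\subsection{Centrifugal potential}

The operator $\sum_p{\rm sign}(J_p)\hat J_p$ equals $-i\xi\cdot\nabla$, where the vector field $\xi$ generates a rotation and obeys $|\xi|\le\rho$. Introduce the vector potential ${\cal A}=J\xi/\rho^2$. For $\psi$ in the sector $\bJ$,
\begin{align}
\int|(-i\nabla-{\cal A})\psi|^2=\int|\nabla\psi|^2+\int\Big(\frac{J^2|\xi|^2}{\rho^4}-\frac{2J^2}{\rho^2}\Big)|\psi|^2
\le\int|\nabla\psi|^2-\int\frac{J^2}{\rho^2}|\psi|^2 .
\end{align}
Thus $H\ge\frac12(-i\nabla-{\cal A})^2+V+J^2/2\rho^2$ in this sector. We enlarge the trace to all singlets. The singlet trace is the integral over $Y$ and $U\in SU(N)$ of the heat kernel between $Y$ and $UYU^\dagger$, so (c) allows us to remove ${\cal A}$. For any bounded function $h(Y)$ invariant under $SU(N)\times SO(D)$, we obtain
\begin{align}
F_\bJ[H-h]\ge F\Big[H+\frac{J^2}{2\rho^2}-h\Big].
\label{dia}
\end{align}
The right hand side is a path integral with a positive weight.

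\section{Removing and adding eigenvalues}
\label{sec rank}

\subsection{Removing $k$ eigenvalues}
\label{sec remove}

For $0\le k\le N/3$, decompose
\begin{align}
Y^a=\begin{pmatrix}X^a&w^a\\ w^{a\dagger}&Z^a+z^a\end{pmatrix},\qquad z^a=-\frac{\Tr X^a}{N-k},
\end{align}
where $X^a$ is $k\times k$ and $Z^a$ is traceless. The three sets of variables are orthogonal, so $K=K_X+K_w+K_Z$. Dropping the upper left block of the commutators gives
\begin{align}
V\ge g^2\|{\cal D}w\|^2+V_B,\qquad V_B=\frac{g^2}2\sum_{a<b}\big\|[Z^a,Z^b]+B^{ab}\big\|^2 ,
\end{align}
where, for $a<b$,
\begin{align}
({\cal D}w)^{ab}=X^aw^b-w^b(Z^a+z^a)-(a\leftrightarrow b),\qquad B^{ab}=w^{a\dagger}w^b-w^{b\dagger}w^a .
\end{align}

\paragraph{Zero-point energy}
For a $D$-tuple $X$ of hermitian $k\times k$ matrices, define a linear map on $D$-tuples of vectors $u^a\in\mathbb{C}^k$, and its normalized trace norm:
\begin{align}
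(d_Xu)^{ab}=X^au^b-X^bu^a\quad(a<b),\qquad \nu(X)=\frac{\|d_X\|_1}{D-1}.
\end{align}
The function $\nu$ is a norm, invariant under unitary conjugation. We set $\nu=0$ if $k=0$.

At fixed $X$ and $Z$, each singular value $s$ of ${\cal D}$ gives two real oscillators of frequency $gs$. So $K_w+g^2\|{\cal D}w\|^2\ge g\|{\cal D}\|_1$. The trace norm $\|{\cal D}\|_1$ is convex in $Z$ and invariant under conjugation of $Z$. Averaging over conjugations shows that it is smallest at $Z=0$, where it equals $(N-k)(D-1)\nu(X-z)$. The same averaging applied to $X$ gives $\nu(z{\bf 1})\le\frac{k}{N-k}\nu(X)$. Therefore
\begin{align}
K_w+g^2\|{\cal D}w\|^2\ge g(D-1)(N-2k)\,\nu(X).
\label{zero point}
\end{align}
This holds for every $Z$. No separation between $X$ and $Z$ is assumed.

\paragraph{The source $B$}
Fix a holonomy $U\in SU(N-k)$ and a path $B(t)$, and integrate over paths with $Z(\beta)=UZ(0)U^\dagger$. We claim that
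\begin{align}
\int DZ\,e^{-\int dt\,(\frac12\|\dot Z\|^2+V_B)}\le\int DZ\,e^{-\int dt\,(\frac12\|\dot Z\|^2+V_{B=0})}.
\label{domination}
\end{align}
This is an inequality of the Gaussian domination type \cite{FSS}. To prove it, add a small mass term, so that the free measure is a multiple of a centered Gaussian measure. Fix $Z^2,\dots,Z^D$. The terms containing $Z^1$ then have the form ${\cal Q}(Z^1)+\|{\cal L}Z^1+{\cal B}\|^2$, where ${\cal Q}$ is a positive quadratic form, ${\cal L}$ is linear and ${\cal B}$ collects the $B^{1b}$. The integral over $Z^1$ is its value at ${\cal B}=0$ times $e^{-s_0}$, where $s_0\ge0$ is the minimum of this expression. So setting $B^{1b}=0$ can only increase the full integral. We repeat the argument with $Z^2$ to remove $B^{2b}$, and so on. Finally we remove the mass by monotone convergence.

\paragraph{Free energy}
Applying (\ref{crude}) to a fraction $1/N$ of $H$ gives
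\begin{align}
H\ge\tilde H+\frac{\rho}{8\sqrt N},\qquad
\tilde H\equiv\Big(1-\frac1N\Big)H+\frac K{2N}+\frac{\rho}{8\sqrt N}.
\label{Htilde}
\end{align}
Let $q$ denote orthonormal coordinates for $(X,w)$. There are at most $2DkN$ of them. From (\ref{zero point}),
\begin{align}
\tilde H-\sigma\Big(1-\frac{3k}N\Big)\nu(X)\ge h_k+\Big(1-\frac1N\Big)(K_Z+V_B),\qquad
h_k=\frac{K_X+K_w}{2N}+\frac{|q|}{8\sqrt N}.
\end{align}
Let $F^{(k)}$ be the free energy on the functions invariant under the $SU(N-k)$ of the lower block. We write the partition function of the right hand side as an integral over $U\in SU(N-k)$ and over twisted paths. For each path $q(t)$ we apply (\ref{domination}), which is unaffected by the factor $1-1/N$. The remaining integral over $q$ is $\Tr(Ue^{-\beta h_k})\le\Tr e^{-\beta h_k}\le N^{CkN}$, by (\ref{GT}). The integral over $U$ then projects onto the singlets of the $SU(N-k)$ theory. With (\ref{borrow}), we find
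\begin{align}
F^{(k)}\Big[\tilde H-\sigma\Big(1-\frac{3k}N\Big)\nu(X)\Big]\ge F_{N-k}-C(k+1)NL .
\label{remove}
\end{align}
Singlets of $SU(N)$ are invariant under $SU(N-1)$, so $k=1$ gives
\begin{align}
F_N\ge F_{N-1}-CNL .
\label{rank1}
\end{align}

\subsection{Adding one eigenvalue}
\label{sec add}

Next we build trial states along a flat direction, in the spirit of \cite{dWLN}. Let $\tau={\rm diag}(N-1,-1,\dots,-1)/\sqrt{N(N-1)}$ and $Y_*^a=r\delta^{a1}\tau$, with $r\ge0$. Let $\Omega$ be the set of points at distance less than $2\Lambda$ from the $SU(N)\times SO(D)$ orbit of $Y_*$. Denote by $F_\Omega^{\rm inv}$ the free energy of the $SU(N)\times SO(D)$ singlets in $\Omega$, with Dirichlet conditions. Suppose that $\Lambda\ge AN\log(N+r)$ with $A$ a large constant, and that $F^<_{N-1}\le F_{N-1}+C$ at this radius. We will show that
\begin{align}
F^{\rm inv}_\Omega\le F_{N-1}+\sigma r+CN\log(N+r+\Lambda).
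\label{add}
\end{align}

With $w^a\in\mathbb{C}^{N-1}$ and $\kappa=\sqrt{N/(N-1)}$, write
\begin{align}
Y^a=x^a\tau+\begin{pmatrix}0&w^{a\dagger}\\ w^a&Z^a\end{pmatrix},\qquad
\Sigma=\sum_a|Z^a|,\qquad M_a=1+g\Sigma+g\kappa r(1-\delta_{a1}).
\end{align}
Note that $(D-1)(N-1)g\kappa=\sigma$. To an $SU(N-1)$ singlet $\psi$ supported in $\|Z\|\le\Lambda$ we associate
\begin{align}
{\cal V}\psi=\psi(Z)\,f(x-re_1)\,\gamma_Z(w),\qquad
\gamma_Z(w)\propto e^{-s}\,\theta(s/\Lambda^2),\qquad s=\sum_aw^{a\dagger}M_aw^a .
\end{align}
Here $f$ is a fixed real, even, smooth function supported in the unit ball. The smooth cutoff $\theta$ equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Both $f$ and $\gamma_Z$ are normalized, so ${\cal V}$ is an isometry. Its image is supported in $\|Y-Y_*\|^2\le1+3\Lambda^2<4\Lambda^2$. It is invariant under the subgroup $U(N-1)$ that commutes with $\tau$.

We can evaluate the energy with $\theta=1$. Indeed $2s$ then has a Gamma distribution of shape $D(N-1)$, independently of $Z$. The cutoff therefore changes each term below by at most $e^{-\Lambda^2/4}$ times a fixed polynomial in $N$, $r$ and $\Lambda$, which is $O(1)$. For $\theta=1$ we have $\langle w^aw^{b\dagger}\rangle=\delta^{ab}(2M_a)^{-1}$, and the contributions are as follows.
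\begin{itemize}
\item $K_x$ gives $O(1)$, and $K_w$ gives $\frac12\sum_a\Tr M_a\le\frac12\sigma r+C(N+g\Tr\Sigma)$.
\item Since $\gamma_Z$ is real and normalized, $K_Z$ gives the kinetic energy of $\psi$ plus
\begin{align}
\frac12\sum_\alpha\int dw\,(\partial_\alpha\gamma_Z)^2=\frac18\sum_{\alpha,a}\Tr(M_a^{-1}\partial_\alpha M_a)^2\le Cg^2N^2=CN .
\end{align}
Here $\alpha$ labels the coordinates of $Z$. We used $M_a\ge1$ and the inequality $\||P|-|P'|\|\le\|P-P'\|$ for hermitian matrices.
\item The off-diagonal blocks of the commutators give
\begin{align}
\frac{g^2}2\sum_{a\ne b}\big\langle\Tr(\kappa x^a-Z^a)^2M_b^{-1}\big\rangle_x\le\frac12\sigma r+C(1+g\Tr\Sigma).
\end{align}
For the terms containing $r$ we used $M_b\ge g\kappa r$, valid for $b\ne1$. For the term $(Z^a)^2$ we used $M_b^{-1}\le(1+g|Z^a|)^{-1}$.
\item The diagonal blocks give the potential of $H_{N-1}$, a cross term, and terms quartic in $w$. The cross term is odd in $w^a$ and averages to zero. The quartic terms give at most $Cg^2N^2=CN$.
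\end{itemize}
By (\ref{crude}), $g\Tr\Sigma\le CH_{N-1}/N$. Altogether,
\begin{align}
{\cal V}^\dagger H{\cal V}\le(1+C/N)H_{N-1}+\sigma r+CN .
\end{align}

Now apply ${\cal V}$ to the Gibbs state of the $SU(N-1)$ theory in the ball. By (a) and (\ref{apriori}), that state has energy at most $2(F^<_{N-1}-F[H_{N-1}/2])\le CN^2L$. Its image $\Gamma$ has the same entropy, so
\begin{align}
\Tr\Gamma H-TS(\Gamma)\le F_{N-1}+\sigma r+CNL,\qquad \Tr\Gamma H\le\sigma r+CN^2L .
\end{align}
The state $\Gamma$ is not supported on singlets. Appendix \ref{app singlet} shows that restoring the full symmetry costs at most $CN\log(N+r+\Lambda)$. This proves (\ref{add}).

Take $r=0$ and $\Lambda=AN^2$, as allowed by section \ref{sec flat}. Since $F_N\le F_\Omega^{\rm inv}$, we get $F_N\le F_{N-1}+CNL$. Iterating,
\begin{align}
F_{N-k}\ge F_N-CkNL\qquad(k\le N/6).
\label{rank2}
\end{align}

\section{Free energy cost of large eigenvalues}
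\label{sec large}

In this section we prove that, for every $r_*>0$,
\begin{align}
F\big[H-\sigma\min(Q,r_*)\big]\ge F_N-C(N^{3/2}L+r_*),\qquad Q\equiv\rho+\frac{\rho-\rho_1}2 .
\label{key}
\end{align}
Unlike (\ref{crude}), this bound has the sharp slope $\sigma$, and it measures the cost from the exact free energy $F_N$. It is trivial for $N<6D$, where $\sigma\le C$. We therefore assume $N\ge6D$.

\subsection{Gauge invariant choice of the block}

To use (\ref{remove}), we must select the block that contains the large eigenvalues. A sharp choice would be singular at level crossings. We average over all blocks with an exponential weight instead. A similar tilting by spherical integrals is used for large deviations of random matrices \cite{GH}.

Let $dv$ be the following probability measure. Choose $k$ uniformly in $\{0,\dots,k_0\}$, with $k_0=\lfloor N/6\rfloor$. Then choose an $N\times k$ matrix $v$ with $v^\dagger v=1$ from the invariant measure. With $R_1=A_1\sqrt NL$ and $A_1$ a large constant, define
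\begin{align}
\phi_v=\Big(1-\frac{3k}N\Big)\nu(v^\dagger Yv)-kR_1,\qquad
\chi_v^2=\frac{e^{\sqrt N\phi_v}}{\int dv'\,e^{\sqrt N\phi_{v'}}},\qquad
\bar\phi=\int dv\,\chi_v^2\phi_v .
\end{align}
Appendix \ref{app nu} shows that $\nu(X)\le\sqrt{2k}\,\|X\|$. Since $\nu$ is a norm, $|\nabla\phi_v|^2\le2k$. The localization error in (b) is $N/8$ times the variance of $\nabla\phi_v$ in the measure $\chi_v^2dv$. It is thus at most $\int dv\,\chi_v^2\,kN/4$, and
\begin{align}
\langle\psi,(\tilde H-\sigma\bar\phi)\psi\rangle\ge\int dv\,\Big\langle\chi_v\psi,\Big(\tilde H-\sigma\phi_v-\frac{kN}4\Big)\chi_v\psi\Big\rangle .
\end{align}

If $\psi$ is a singlet, the integrand and the norm of $\chi_v\psi$ depend on $v$ only through $k$. We may then replace $v$ by the standard embedding $v_k$, for which $v_k^\dagger Yv_k=X$. The map $\psi\mapsto(k_0+1)^{-1/2}(\chi_{v_k}\psi)_k$ is an isometry from the singlets into the direct sum over $k$ of the $SU(N-k)$ invariant functions. By (\ref{remove}) and (\ref{rank2}), the free energy of the $k$-th summand is at least
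\begin{align}
F_N+k\sigma R_1-C(k+1)NL\ge F_N-CNL ,
\end{align}
provided $A_1$ is large. The sum over $k$ costs $T\log(k_0+1)$. Hence, by (a),
\begin{align}
F[\tilde H-\sigma\bar\phi]\ge F_N-CNL .
\label{soft}
\end{align}

We now compare $\bar\phi$ with a maximum over $v$. Since $\int dv\,\chi_v^2\log\chi_v^2\ge0$,
\begin{align}
\bar\phi\ge N^{-1/2}\log\int dv'\,e^{\sqrt N\phi_{v'}} .
\end{align}
Restrict this integral to the $v'$ with the same $k$ as a given $v$ and with $\|v'-v\|\le\eta$. These matrices lie in a ball of radius $\sqrt k$ in $\mathbb{R}^{2kN}$, so $(1+2\sqrt k/\eta)^{2kN}$ such neighborhoods cover all $v'$ of this rank. The neighborhoods have equal measure, by invariance. Each therefore has measure at least $(k_0+1)^{-1}(1+2\sqrt k/\eta)^{-2kN}$. Within one of them, $\phi_{v'}\ge\phi_v-2\sqrt N\eta\rho$. Choosing $\eta=1/(16DN^{3/2})$, we obtain
\begin{align}
\sigma\bar\phi\ge\sigma\big(\phi_v-Ck\sqrt NL-1\big)-\frac{\rho}{8\sqrt N}
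\end{align}
for every $v$. The last term is the one set aside in (\ref{Htilde}). For large $A_1$ it follows that
\begin{align}
H-\sigma\Phi\ge\tilde H-\sigma\bar\phi-\sigma,\qquad
\Phi(Y)\equiv\max_v\Big[\Big(1-\frac{3k}N\Big)\nu(v^\dagger Yv)-2kR_1\Big].
\label{hard}
\end{align}

\subsection{The block of large eigenvalues}

It remains to bound $\Phi$ from below. We use three inequalities proved in appendix \ref{app nu}. If one of the $X^a$ has at least $m$ eigenvalues of modulus at least $R$, then
\begin{align}
\nu(X)\ge mR,\qquad \nu(X)\ge\|X\|+\frac{m-4}2R,\qquad \nu(X)\ge2\|X\|-\rho_1(X).
\label{nu bounds}
\end{align}
They do not require the $X^a$ to commute.

Put $R=48D(R_1+r_*/N)$, and call an eigenvalue large if its modulus is at least $R$. Let $m$ be the maximum over $a$ of the number of large eigenvalues of $Y^a$.

Suppose first that $Dm\le N/6$. Let the columns of $v$ span the eigenvectors of all the $Y^a$ that have large eigenvalues. Then $k\le Dm$. These vectors remain eigenvectors of the corresponding $X^a=v^\dagger Y^av$, so $\|X\|\ge\rho-\sqrt{DN}R$. Also $\rho_1(X)\le\rho_1(Y)$, because $\sum_a(X^a)^2\le v^\dagger\sum_a(Y^a)^2v$. The average of the last two inequalities in (\ref{nu bounds}) gives
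\begin{align}
\nu(X)\ge Q+\frac{mR}4-C\sqrt NR .
\end{align}
Since $1/2\le1-3k/N\le1$,
\begin{align}
\Phi&\ge\min(Q,r_*)+m\Big(\frac R8-\frac{3Dr_*}N-2DR_1\Big)-C\sqrt NR\nonumber\\
&\ge\min(Q,r_*)-C\sqrt NR .
\label{Phi}
\end{align}

Suppose next that $Dm>N/6$. Let $v$ consist of $k=\lfloor N/(6D)\rfloor\ge N/(12D)$ eigenvectors of a single $Y^a$ with large eigenvalues. The first inequality in (\ref{nu bounds}) gives $\Phi\ge k(R/2-2R_1)\ge kR/4\ge r_*$. So the last line of (\ref{Phi}) holds in this case too.

Finally, $\sigma\sqrt NR\le C(N^{3/2}L+r_*)$. Equations (\ref{soft}), (\ref{hard}) and (\ref{Phi}) now prove (\ref{key}).

\paragraph{Size of the non-rotating state}
Taking $r_*=\Lambda/2$ in (\ref{key}) gives $F_N^>\ge F_N+(\sigma-C)\Lambda/2-CN^{3/2}L$. With (\ref{ball}), this shows that for a large constant $A$,
\begin{align}
F_N^<\le F_N+C_0\qquad\text{if}\quad\Lambda\ge ANL .
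\label{small ball}
\end{align}
The finitely many $N$ with $\sigma<2C$ are covered by section \ref{sec flat}, after enlarging $A$.

\section{The phase structure at finite angular momenta}
\label{sec phase}

\subsection{Lower bound}

Define
\begin{align}
h=\frac{E_J}3\min\Big\{1,\Big(\frac\rho{r_J}-1\Big)^2+\frac{\rho-\rho_1}{r_J}\Big\}.
\end{align}
At every point of the configuration space,
\begin{align}
\frac{J^2}{2\rho^2}+\sigma\min(Q,2r_J)\ge E_J+h .
\label{pointwise}
\end{align}
If $Q\ge2r_J$, this follows from $2\sigma r_J=4E_J/3$. Otherwise $u=\rho/r_J<2$, and the left hand side equals
\begin{align}
E_J+\frac{E_J}3\Big[\frac{2u+1}{u^2}(u-1)^2+\frac{\rho-\rho_1}{r_J}\Big],
\end{align}
where $(2u+1)/u^2>1$. By (a), $F(T,\bJ)-\langle h\rangle_{T,\bJ}\ge F_\bJ[H-h]$. We apply (\ref{dia}), then (\ref{pointwise}), then (\ref{key}) with $r_*=2r_J\le CE_J/\sqrt N$. The result is
\begin{align}
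F(T,\bJ)\ge F(T)+E_J+\langle h\rangle_{T,\bJ}-C\epsilon .
\label{lower}
\end{align}

\subsection{Upper bound}

In section \ref{sec add}, choose $\Lambda=A'N\log(N+J)$ and $r=r_J+200\Lambda$, with $A'$ a large constant. By (\ref{small ball}), the conditions for (\ref{add}) hold. We give angular momentum to the invariant states in $\Omega$ by multiplying them by a spherical harmonic. This requires a gauge invariant direction.

Let $g_1\ge g_2\ge\dots\ge g_D$ be the eigenvalues of the matrix $\Tr Y^aY^b$. Their square roots are the singular values of $Y$, viewed as a $D\times(N^2-1)$ array. On $\Omega$ they obey $\sqrt{g_1}\ge r-2\Lambda$, and $\sqrt{g_b}\le2\Lambda$ for $b\ge2$. The leading unit eigenvector $n(Y)$ is therefore unique up to sign.

To fix the sign, suppose that $\|Y-Y_*\|<2\Lambda$ and take $n^1\ge0$. From $\|n\cdot Y\|\ge r-2\Lambda$ we get $n^1r\ge r-4\Lambda$, and hence $\|n\cdot Y-r\tau\|\le6\Lambda\le0.03\,r$. So $\Tr(n\cdot Y)^3$ differs from $r^3\Tr\tau^3$ by less than $0.1\,r^3$. For $N\ge3$ we have $\Tr\tau^3\ge1/\sqrt6$. The condition $\Tr(n\cdot Y)^3>0$ thus defines $n$ on all of $\Omega$ as a smooth, gauge invariant $SO(D)$ vector. First order perturbation theory gives
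\begin{align}
\sum_a|\nabla n^a|^2=\sum_{b\ge2}\frac{g_1+g_b}{(g_1-g_b)^2}\le\sum_{b\ge2}\frac1{(\sqrt{g_1}-\sqrt{g_b})^2}\le\frac{D-1}{(r_J+\Lambda)^2}.
\end{align}

Let ${\cal Y}(n)\propto\prod_p(n^{2p-1}\pm in^{2p})^{|J_p|}$, with the signs of the $J_p$. This is a spherical harmonic of degree $J$ with charges $\bJ$. Normalize it so that $|{\cal Y}|^2$ has mean $1$ on the sphere. Let $\psi_i$ be real orthonormal eigenfunctions, with energies $e_i$, of the problem defining $F^{\rm inv}_\Omega$.

The $\psi_i$ are rotation invariant, so matrix elements between the states ${\cal Y}\psi_i$ can be averaged over rotations of ${\cal Y}$. The average replaces $|{\cal Y}|^2$ by $1$ and $\nabla|{\cal Y}|^2$ by $0$. It replaces $|\nabla{\cal Y}|^2$ by $J(J+D-2)\sum_a|\nabla n^a|^2/(D-1)$. Hence the ${\cal Y}\psi_i$ are orthonormal gauge singlets with charges $\bJ$, and
\begin{align}
\langle{\cal Y}\psi_i,H{\cal Y}\psi_i\rangle\le e_i+\frac{J(J+D-2)}{2(r_J+\Lambda)^2}\le e_i+\frac{J^2}{2r_J^2}+C .
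\end{align}
In the last step we used $J=\sigma^{1/2}r_J^{3/2}$ and $\sigma\le C\Lambda$. By (a), (\ref{add}) and (\ref{rank1}),
\begin{align}
F(T,\bJ)\le F_\Omega^{\rm inv}+\frac{J^2}{2r_J^2}+C\le F(T)+E_J+CN^{3/2}\log(N+J).
\label{upper}
\end{align}
The last term is at most $C\epsilon$. This is clear for $J\le N^{5/2}$. For larger $J$ it follows from $N^{3/2}(J/N^{5/2})^{2/3}\le CE_J/\sqrt N$.

Since $h\ge0$, equations (\ref{lower}) and (\ref{upper}) give (\ref{main1}). They also give $\langle h\rangle_{T,\bJ}\le C\epsilon$, which is (\ref{main2}). This completes the proof.

\subsection{Consequences and comparison with the $1/D$ expansion}

\paragraph{Chemical potentials}
Suppose that $\mu_p\ne0$, and take only $J_p$ non-zero, with the sign of $\mu_p$. At $T=0$ and fixed $N$, (\ref{upper}) gives states of energy $O(J^{2/3})$. So $H-\sum_p\mu_p\hat J_p$ is unbounded below, and the grand canonical partition function diverges at every temperature. This holds for all $N\ge3$ and $D\ge2$, and settles the question of boundedness raised in section 4.2 of \cite{Morita}. Equilibrium has to be defined at fixed angular momenta.

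\paragraph{Phase transitions}
By (\ref{planar}), $[F(T,\bJ)-F(T)]/N^2\to0$ uniformly for bounded $T$ and $J/N^2$. Along any sequence of $N$ for which the planar free energy exists, it is the same function of $T$ with and without rotation. In particular, the transition temperatures and the orders of the transitions are the same.

At fixed $T>0$ there is also a statement about observables. The Gibbs density matrix of the sector $\bJ$ is at most $e^{\beta(F(T,\bJ)-F(T))}=e^{O(N^{5/3})}$ times the non-rotating one. Any event of probability $e^{-cN^2}$ without rotation therefore stays suppressed at the same leading rate. Rotation cannot stabilize a ring, a pancake or any other deformation that costs a free energy of order $N^2$.

\paragraph{The large $D$ saddle point}
The deconfined solutions of \cite{Morita,AMY} have $J\sim N^2$ at $\mu\sim1$. Along such a branch $dF=\mu\,dJ$, so rotation costs a free energy of order $N^2$. For example, take $\tilde D$ planes with a common small $\mu$ at high temperature. The effective action of \cite{Morita} then gives
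\begin{align}
F_{\rm saddle}(T,\bJ)-F_{\rm saddle}(T,0)\simeq\frac{J^2}{2I},\qquad I=\tilde DN^2\sqrt{2T/D}.
\label{rigid}
\end{align}
For $J\sim N^2$ this exceeds the true cost (\ref{planar}) by a factor of order $N^{1/3}$. These solutions do not dominate at any fixed $j>0$, however large the fixed value of $D$ is.

The quantities $J^2/2I$ and $E_J$ cross at $J\sim N^{7/4}$, where both are of order $N^{3/2}$. Suppose that (\ref{rigid}) describes the deconfined phase below this crossing, which we have not proved. Then the powers $N^{3/2}$ in (\ref{main1}) and $N^{7/4}$ in the range of $J$ cannot be improved.

\section{Conclusions and discussions}
\label{sec concl}

We have determined the leading dependence on angular momenta of the free energy of the bosonic BFSS model, for $J\gg N^{7/4}(\log N)^{3/2}$. The result holds at finite $D$, including $D=9$. It covers zero temperature and arbitrarily large charges, and it depends on the charges only through $\sum_p|J_p|$. The equilibrium state has one distant eigenvalue and the planar thermodynamics of the non-rotating theory. This agrees qualitatively with the classical simulations of \cite{LS}.

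Our result is compatible with the metastability of the saddle points of \cite{Morita,AMY}. As a heuristic estimate, a probe eigenvalue at small $\mu$ sees the potential $\sigma r-\mu^2r^2/2$. Its barrier $\sigma^2/2\mu^2$ grows linearly with $N$, as in \cite{YY}. This suggests an exponentially long lifetime, which would explain why the complex Langevin simulations follow the saddle point. We have not proved this, nor located the end of the metastable branch at finite $D$.

We have also not computed $F(T)$ itself, or treated the higher dimensional theories considered in \cite{Morita}. Our argument does not apply to the supersymmetric model, where the fermions cancel the linear potential and (\ref{domination}) is not available.

\appendix

\section{Properties of $\nu(X)$}
\label{app nu}

Let $X\ne0$, let $s_j$ be the $Dk$ eigenvalues of $(d_X^\dagger d_X)^{1/2}$, and put $W=\sum_a(X^a)^2$. In block form, $(d_X^\dagger d_X)_{ba}=\delta_{ab}W-X^aX^b$. The traces of this matrix and of its square are
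\begin{align}
\sum_js_j^2=(D-1)\|X\|^2,\qquad \sum_js_j^4=(D-1)\Tr W^2\le(D-1)\rho_1(X)^2\|X\|^2 .
\label{moments}
\end{align}
The Cauchy--Schwarz inequality gives $\nu(X)\le\sqrt{Dk/(D-1)}\,\|X\|\le\sqrt{2k}\,\|X\|$. H\"older's inequality gives $\sum s_j\ge(\sum s_j^2)^{3/2}(\sum s_j^4)^{-1/2}$, so
\begin{align}
\nu(X)\ge\frac{\|X\|^2}{\rho_1(X)}\ge2\|X\|-\rho_1(X).
\end{align}
This is the third inequality in (\ref{nu bounds}).

Suppose that $X^a$ has $m$ eigenvalues of modulus at least $R$. Take $u^a=0$, and take the other $u^b$ in the span of the corresponding eigenvectors. Then $\|d_Xu\|^2\ge\sum_b\|X^au^b\|^2\ge R^2\|u\|^2$. So at least $(D-1)m$ of the $s_j$ are at least $R$, which gives the first inequality.

For the second, regard the matrix elements $X_{il}$ and the components $u_l$ as vectors in $\mathbb{C}^D$. Since $|x\wedge y|\le|x||y|$,
\begin{align}
\|d_Xu\|^2=\sum_i\Big|\sum_lX_{il}\wedge u_l\Big|^2\le\sum_i\Big(\sum_l|X_{il}||u_l|\Big)^2\le\|X\|^2\|u\|^2 .
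\end{align}
Thus $s_j\le\|X\|$, and every term is non-negative in the identity
\begin{align}
(D-1)\big(\nu(X)-\|X\|\big)=\sum_js_j\Big(1-\frac{s_j}{\|X\|}\Big).
\end{align}
By (\ref{moments}), at most $4(D-1)$ of the $s_j$ exceed $\|X\|/2$. Hence at least $(D-1)(m-4)$ terms are at least $R/2$, which gives the second inequality.

\section{Projection onto singlets}
\label{app singlet}

Let $G=SU(N)\times SO(D)$, and let $\Omega$ be a $G$ invariant open set on which $\rho<\rho_{\max}$. Let $\Gamma$ be a density matrix on the $U(N-1)$ invariant functions in $\Omega$, with Dirichlet conditions. We show that
\begin{align}
F_\Omega^{\rm inv}\le\Tr\Gamma H-TS(\Gamma)+CN\log\big(2+N\rho_{\max}^2\Tr\Gamma H\big).
\label{project}
\end{align}

Let ${\cal Z}_\pi$ be the partition function on the multiplicity space of an irreducible representation $\pi$ of $G$. By (c), $\Tr(Ue^{-\beta H})\ge0$ for all $U\in G$, where the trace is over $L^2(\Omega)$. The character of $\pi$ is bounded by $\dim\pi$, so
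\begin{align}
{\cal Z}_\pi=\int_GdU\,\overline{{\rm ch}_\pi(U)}\,\Tr(Ue^{-\beta H})\le(\dim\pi)\,e^{-\beta F_\Omega^{\rm inv}} .
\end{align}

The $SU(N)$ representations with a $U(N-1)$ invariant vector are those in $L^2(\mathbb{CP}^{N-1})$. They have highest weight $(l,0,\dots,0,-l)$, and each has one such vector. Their dimension is at most $(l+1)^{2N-2}$. Their Casimir is $c_l=2l(l+N-1)$, so $1+c_l\ge(l+1)^2$.

Let $\omega$ label the irreducible representations of $SO(D)$, with Casimir $c_\omega$. Let ${\cal C}$ be the sum of the two Casimir operators, and put $p=N+D^2$. The trace over $U(N-1)$ invariant functions obeys
\begin{align}
\Tr\big[(1+{\cal C})^{-p}e^{-\beta H}\big]\le e^{-\beta F_\Omega^{\rm inv}}\sum_l\frac1{(l+1)^2}\sum_\omega\frac{(\dim\omega)^2}{(1+c_\omega)^{D^2}}\le Ce^{-\beta F_\Omega^{\rm inv}} .
\end{align}
The sum over $\omega$ converges by the Weyl dimension formula. Applying (a) to $H+pT\log(1+{\cal C})$, and then Jensen's inequality, gives
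\begin{align}
F_\Omega^{\rm inv}\le\Tr\Gamma H-TS(\Gamma)+pT\log(1+\Tr\Gamma{\cal C})+C .
\end{align}
The squared lengths of the vector fields generating $G$ add up to $(2N+D-1)\rho^2$. Hence $\Tr\Gamma{\cal C}\le2(2N+D)\rho_{\max}^2\Tr\Gamma H$, and (\ref{project}) follows.

\end{document}
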